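\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}

\newcommand\sO{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\newcommand\sL{{\mathcal L}}
\newcommand\sG{{\mathcal G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\vol{{\rm vol}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\title{Pinched normal bundles and Hartshorne's conjecture on moving multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $Z$ be a complex projective manifold of dimension $n$, and let $X\subset Z$ be a connected submanifold of dimension $m\geq 1$ and codimension $r$ whose normal bundle $N$ is ample. Hartshorne [Ha70, III.4.4] expected $X$ to behave like a divisor with ample normal bundle:

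\begin{conjecture} Some multiple of $X$ moves, as a cycle, in a family covering $Z$.
\end{conjecture}

Fulton and Lazarsfeld [FL82] showed that this would imply Hartshorne's conjecture on intersections, and they gave a counterexample. Peternell [Pe08, 4.4] then asked whether the class $[X]$ is at least \emph{big}, that is, interior to the cone of effective $m$-cycles. Voisin [Vo10] showed that this fails too.

We prove that both statements become true under a numerical condition on $N$. For a rational number $\theta>0$, call the ample bundle $N$ \emph{$\theta$-pinched} if the $\bQ$-twisted bundle
$$N\Big\langle -\frac{c_1(N)}{r+\theta}\Big\rangle$$
is nef. Every ample bundle is $\theta$-pinched for large $\theta$. An ample line bundle is $\theta$-pinched for all $\theta$, so for divisors the condition is just ampleness.

\begin{theorem}\label{main}
Let $m,r\geq 2$ and suppose that $N$ is $\theta$-pinched for $\theta=1/(100\,mrn)$. If $m=2$, suppose also that a positive multiple of $c_1(N)$ is numerically the restriction of a line bundle on $Z$. Then the following hold.
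\begin{enumerate}
\item For every $s$ there is an irreducible family of effective $m$-cycles, containing a multiple of $X$, such that any $s$ points of $Z$ lie on one of its members. If the points are general, a member through them can be joined to the multiple of $X$ by a family over $\bP_1$.
\item The class $[X]$ is big.
\end{enumerate}
\end{theorem}

The extra hypothesis for surfaces holds whenever $X$ has Picard number one. For $m\geq 3$ nothing at all is assumed about $Z$. By the positivity theorem of [FL82], an $X$ as in the theorem meets every submanifold of dimension $r$ with ample normal bundle.

Pinching does not compare $N$ with $K_X$, and it is preserved by finite pull-back. It implies neither $H^0(N)\neq 0$ nor $H^1(N)=0$, so $X$ itself may be rigid. For a given $\theta$, examples of $\theta$-pinched bundles are $L^{\oplus r}$ with $L$ any ample line bundle, and $V\otimes L^k$ with $V$ arbitrary and $k\gg 0$.

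The proof realizes a multiple of $X$ as the image of a big divisor on an $(m+1)$-fold through the given points. Since $m\geq 2$, the formal neighbourhood of $X$ carries many sections of almost maximal vanishing order (section 3). Their base scheme can be arbitrarily thick in directions transversal to $X$. The main step is to discard the part of the exceptional divisor along which this happens, and to show that what remains is still positive (section 4).

\vskip .2cm \noindent
In codimension two much weaker hypotheses suffice to make a multiple move, if we do not ask for a covering family. In section 5 we show this for:
\begin{itemize}
\item a surface in a fourfold, if $N$ is $\frac13$-pinched and $c_1(N)$ extends as above;
\item a curve $C$ with ample normal bundle in a polarized threefold $(Z,H)$, if $(\deg N)^2H^3>2(H\cdot C)^3$;
\item a general curve section of $X$, if $r=2$, $m\geq 3$, and $X$ and $Z$ have Picard number one. Here no pinching is needed, and the cycle moves out of $X$.
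\end{itemize}
We do not settle Conjecture 1.1 for arbitrary curves, and we make no claim that the constant in Theorem \ref{main} is close to optimal.

\section{Known results and tools}

For the rest of the paper the setting is this:
\vskip .2cm \noindent
{\it $X\subset Z$ is a connected submanifold of dimension $m$ and codimension $r\geq 2$ with ideal sheaf $\sI$ and ample normal bundle $N$, and $\hat Z$ is the formal completion of $Z$ along $X$.}
\vskip .2cm \noindent
Projective bundles parametrize quotients. For $\bQ$-twists see [La04, 6.2].

The counterexample of [FL82] is the zero section of an ample bundle of rank two on $\bP_2$. Voisin's examples exist in codimension two for all $n\geq 4$; they move in covering families, so (1) and (2) of Theorem \ref{main} both need an argument. For curves, Conjecture 1.1 is known in genus at most one, and a multiple of the zero section moves in $N$ by [CF90]; see the discussion in [Ot16]. Ottem [Ot16] proved that the class of a curve with ample normal bundle is big.

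We need two general theorems. Recall that $X$ is \emph{G3} in $Z$ if every formal rational function on $\hat Z$ is a rational function on $Z$. The first combines [Ha68, 6.7] with [Gi77, 4.3] and resolution of singularities; see also [Ba04, ch.~9].

\begin{theorem}\label{G3}
There are a projective manifold $Z'$, a generically finite surjective morphism $Z'\to Z$, and a submanifold $X'\subset Z'$ mapping isomorphically to $X$, such that the morphism is \'etale along $X'$ and $X'$ is G3 in $Z'$.
\end{theorem}

In particular $Z'$ and $Z$ have the same formal completion. Now put $\chi_1=h^0-h^1$. For an exact sequence $0\to F'\to F\to F''\to 0$ the cohomology sequence gives
\begin{equation}\label{super}
\chi_1(F)\geq \chi_1(F')+\chi_1(F'').
\end{equation}
The second theorem is the algebraic Morse inequality [De96, \S 12], [An96].

\begin{theorem}\label{morse}
Let $L,L_0$ be line bundles on a projective manifold of dimension $m$, and let $L\equiv N_1-N_2$ with nef $\bQ$-divisors $N_1,N_2$. Then
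$$\chi_1(iL+L_0)\geq \frac{i^m}{m!}\big(N_1^m-mN_1^{m-1}N_2\big)-o(i^m).$$
\end{theorem}

It is usually stated for integral $N_1,N_2$ and trivial $L_0$. Our form follows, because a fixed twist changes each $h^q(iL)$ by $O(i^{m-1})$.

\section{Sections on the formal neighbourhood}

That negativity of $N^*$ controls $H^1$ on $\hat Z$ when $m\geq 2$ goes back to Griffiths [Gr66] and Hartshorne [Ha68]. We need a quantitative form.

\begin{notation}\label{not}
Let $m\geq 2$ and let $N$ be $\theta$-pinched with $0<\theta<1$. Put $A=c_1(N)/(r+\theta)$, so that $N\langle -A\rangle$ is nef. Let $H$ be a very ample line bundle on $X$ with $A\equiv aH$, $a\in\bQ_{>0}$. For $j\geq 0$ and $k\in\bZ$ set
$$V_{k,j}=S^jN^*\otimes H^k,\qquad \rho_j={\rm rk}\,V_{k,j},\qquad p=p(k,j)=\lfloor k-a(j-\theta)\rfloor .$$
\end{notation}

\begin{lemma}\label{van}
If $p(k,j)<0$ and $T\subset X$ is a connected submanifold, then $H^i(T,V_{k,j}|_T)=0$ for $i<\dim T$.
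\end{lemma}

\begin{proof}
Let $\pi:P=\bP(N|_T)\to T$ be the projection and $\xi$ the tautological class. By Serre duality we need the vanishing of the higher cohomology of
$$\pi^*(K_T-kH)+j\xi=K_P+\big((j+r)\xi-\pi^*(\det N+kH)\big).$$
The class in brackets is numerically
$$(j+r)(\xi-\pi^*A)+\big(a(j-\theta)-k\big)\pi^*H.$$
The first summand is nef and $\pi$-ample, and the coefficient of $\pi^*H$ is positive. So the class is ample and Kodaira vanishing applies.
\end{proof}

\begin{corollary}\label{ext}
If $m\geq 3$, or if a positive multiple of $c_1(N)$ is numerically the restriction of a line bundle on $Z$, then $H$ can be chosen to be the restriction of a line bundle $\sL$ on $\hat Z$.
\end{corollary}

\begin{proof}
The second case is clear. In the first, the obstructions to extending $H$ lie in the groups $H^2(X,V_{0,j})$, $j\geq 1$, which vanish by (\ref{van}) since $\theta<1$.
\end{proof}

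\begin{lemma}\label{count}
Let $k>0$ and $p=p(k,j)\geq 0$. Then
$$\chi_1(V_{k,j})\geq \rho_jH^m\Big(\frac{p^m}{m!}-\frac{aj\theta}{r}\,\frac{p^{m-1}}{(m-1)!}\Big)-O(k^{n-2}),$$
and every subsheaf $\sG\subset V_{k,j}$ of rank $R$ satisfies
$$h^0(\sG)\leq R\,H^m\,\frac{p^m}{m!}+O(k^{n-2}).$$
The implied constants do not depend on $j$ or $\sG$.
\end{lemma}

\begin{proof}
Write $V=V_{k,j}$. Note that $j$ and $p$ are $O(k)$ and that $\rho_j=O(k^{r-1})$. Let $X=X_m\supset X_{m-1}\supset\dots\supset X_0$ be general successive hyperplane sections.

For $t\geq 2$, inequality (\ref{super}) gives
$$\chi_1(X_t,V(-i))\geq\chi_1(X_t,V(-i-1))+\chi_1(X_{t-1},V(-i)),$$
and $\chi_1(X_t,V(-i))=0$ for $i>p$ by (\ref{van}). Hence
$$\chi_1(X,V)\geq\sum_{i=0}^p\binom{i+m-2}{m-2}\chi(X_1,V(-i)).$$
On the curve $X_1$ the bundle $S^jN$ has slope $aj(1+\theta/r)H^m$. By Riemann--Roch,
$$\chi(X_1,V(-i))=\rho_jH^m\big(p-i-aj\theta/r+O(1)\big).$$
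Summation gives the first claim.

For the second, choose the flag general with respect to $\sG$, so that each $\sG|_{X_t}$ is a subsheaf of $V|_{X_t}$ of rank $R$. For $t\geq 1$ we have
$$h^0(X_t,\sG(-i))\leq h^0(X_t,\sG(-i-1))+h^0(X_{t-1},\sG(-i)),$$
and $h^0(X_t,\sG(-i))=0$ for $i>p$. As $X_0$ consists of $H^m$ points, this gives $h^0(\sG)\leq \binom{p+m}{m}RH^m$.
\end{proof}

From now on we fix $\sL$ as in (\ref{ext}). Let $W_{k,j}$ be the space of leading forms, that is, the image of
$$H^0(\hat Z,\sI^j\sL^k)\longrightarrow H^0(X,V_{k,j}).$$
Let $R_{k,j}$ be the rank of the subsheaf of $V_{k,j}$ generated by $W_{k,j}$.

\begin{proposition}\label{sections}
Let $0<u<1$ and $0\leq f<1$ satisfy
$$I(u,f):=\int_0^u(1-x)^{r-1}\Big((1-f)x^m-\frac{m\theta}{r}(1-x)x^{m-1}\Big)dx>0 .$$
Then for every large $k$ there is $j\geq(1-u)k/a$ with $R_{k,j}>f\rho_j$.
\end{proposition}

\begin{proof}
Put $j_0=\lceil(1-u)k/a\rceil$. The sheaf $\sI^{j_0}\sL^k/\sI^J\sL^k$ is filtered with quotients $V_{k,j}$, $j_0\leq j<J$. Since $m\geq 2$, both $H^0(V_{k,j})$ and $H^1(V_{k,j})$ vanish once $p(k,j)<0$. So the spaces of sections of these sheaves stabilize as $J\to\infty$, and (\ref{super}) gives
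$$\sum_{j\geq j_0}\dim W_{k,j}=h^0(\hat Z,\sI^{j_0}\sL^k)\geq\sum_{j\geq j_0}\chi_1(V_{k,j}).$$
Only the terms with $j\leq k/a+\theta$ contribute. If $R_{k,j}\leq f\rho_j$ for all $j\geq j_0$, then (\ref{count}) yields
$$\sum_{j_0\leq j\leq k/a+\theta}\rho_j\Big((1-f)p^m-\frac{m\theta}{r}\,aj\,p^{m-1}\Big)\leq O(k^{n-1}).$$
Substitute $aj=(1-x)k$, so that $p=xk+O(1)$. The left side is a Riemann sum, equal to
$$\frac{k^n}{a^r(r-1)!}\,I(u,f)+O(k^{n-1}).$$
This is a contradiction for large $k$.
\end{proof}

\section{Construction of the moving cycles}

We begin with two general lemmas.

\begin{lemma}\label{big}
Let $S$ be a projective manifold of dimension $m+1$ and $D$ an effective divisor with smooth components. Suppose that on the support of $D$ we have $D\equiv N_1-N_2$ with nef $\bQ$-classes $N_1,N_2$, and that
$$D\cdot(N_1^m-mN_1^{m-1}N_2)>0.$$
Then $D$ is big.
\end{lemma}

\begin{proof}
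Write $D=\sum d_\alpha D_\alpha$. The sheaf $\sO_S(iD)/\sO_S((i-1)D)$ has a filtration with, for each $\alpha$, exactly $d_\alpha$ quotients of the form $\sO_{D_\alpha}(iD-D')$, where $0\leq D'\leq D$. By (\ref{super}) and (\ref{morse}) there is $\epsilon>0$ with
$$\chi_1(iD)-\chi_1((i-1)D)\geq\epsilon i^m$$
for large $i$. So $h^0(iD)\geq\chi_1(iD)$ grows like $i^{m+1}$.
\end{proof}

\begin{lemma}\label{fibre}
Let $U\subset H^0(\bP_t,\sO(j))$ be a subspace of dimension greater than $\frac23\binom{j+t}{t}$, and let $M$ be the free part of $|U|$ on a resolution of its base locus. If $j$ is large in terms of $t$, then $M^t\geq j^t/2$.
\end{lemma}

\begin{proof}
Dehomogenize, fix a monomial order, and let $\Lambda\subset\bZ^t$ be the set of initial exponents of the elements of $U$. It has $\dim U$ elements and lies in the $j$-fold standard simplex.

The differences of elements of $\Lambda$ generate $\bZ^t$. Otherwise some unit vector would not be such a difference, which forces $|\Lambda|\leq\frac12\binom{j+t}{t}+O(j^{t-1})$. Let $Q$ be the convex hull of $\Lambda$. By Khovanskii's theorem [Kh92], the $q$-fold sumset of $\Lambda$ has $\vol(Q)q^t+o(q^t)$ elements. This number is at most $h^0(qM)=M^tq^t/t!+o(q^t)$, so $M^t\geq t!\,\vol(Q)$.

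Placing a unit cube around each point of $\Lambda$ shows that $|\Lambda|\leq\vol(Q)+O(j^{t-1})$. Hence $M^t\geq\frac23j^t-O(j^{t-1})$.
\end{proof}

\begin{notation}\label{E}
Keep (\ref{not}) and put $d=A^m$. Let $\tilde Z\to Z$ be the blow-up of $X$, with exceptional divisor $E=\bP(N^*)$. Let $h$ be the pull-back of $A$ to $E$, and put
$$\zeta=(1+\theta)h-E|_E .$$
This is the tautological class of $N^*\langle(1+\theta)A\rangle=\bigwedge^{r-1}(N\langle -A\rangle)$, so it is nef. We have
$$\zeta^{r-1}h^m=d,\qquad \zeta^rh^{m-1}=(r-1)\theta d .$$
\end{notation}

\begin{proposition}\label{key}
Suppose that $X$ is G3 in $Z$. Let $v>0$ be rational with
$$\beta:=(r-1)\theta+rv\leq\frac1{20\,mr}.$$
Suppose that $R_{k,j}>\frac23\rho_j$ for some $k,j$ with $k/a\leq(1+v)j$ and $j$ large in terms of $r$.

Then there are a projective manifold $Y$, a birational morphism $Y\to Z$, an effective divisor $\Gamma$ on $Y$ with smooth components which maps onto $X$, and an ample line bundle $B$ on $Y$, with the following property. If $S\subset Y$ is a smooth complete intersection of $r-1$ members of some $|qB|$, transversal to the components of $\Gamma$, then $\Gamma|_S$ is big.
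\end{proposition}

\begin{proof}
Put $\kappa=k/a$, $\lambda=\lfloor j/r\rfloor$ and $l=j+\lambda$.

\vskip .2cm \noindent
(A) {\it The divisor $\Gamma$.} Let $W=H^0(\hat Z,\sI^j\sL^k)$, a space of finite dimension. Quotients of elements of $W$ are formal rational functions, hence rational functions on $Z$. So $W$ defines a rational map from $Z$ to a projective space. Resolve it by a birational morphism $Y\to\tilde Z$ from a projective manifold. We obtain a line bundle $M$ on $Y$ generated by sections $s_w$, $w\in W$, with $s_w/s_{w'}=w/w'$.

Let $G$ be the pull-back of $E$ to $Y$, with canonical section $e$. On the completion of $Y$ along $G$ we can write
$$w=e^j\,b\,s_w\qquad(w\in W)$$
with a single section $b$ of $\sL^k\otimes\sO(-jG)\otimes M^{-1}$. It is regular because the $s_w$ have no common zero.

The ideal $(b,e^\lambda)$ defines a closed subscheme of $\lambda G$. After further blow-ups we may assume that this subscheme is a divisor $\Xi$, and that $G$ has simple normal crossing support. Then $0\leq\Xi\leq\lambda G$. Define
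$$\Gamma=\lambda G-\Xi .$$
The components of $\Gamma$ are those components of $G$ along which $b$ vanishes to smaller order than $e^\lambda$. Since $W_{k,j}\neq 0$, the section $b$ does not vanish on the strict transform $E'$ of $E$. So $E'$ has multiplicity $\lambda$ in $\Gamma$.

We pull back $h$ and $\zeta$ to the support $|G|$, where $G\equiv(1+\theta)h-\zeta$. All intersection numbers below are degrees of cycles supported in $|G|$. At a point of $|\Gamma|$ the invertible ideal $(b,e^\lambda)$ is not generated by $e^\lambda$, hence it is generated by $b$. So $\sL^k\otimes\sO(-jG-\Xi)\otimes M^{-1}$ is trivial on $|\Gamma|$, which gives
\begin{equation}\label{rel}
M\equiv\kappa h-lG+\Gamma\qquad\hbox{on }|\Gamma|.
\end{equation}
Equivalently, on $|\Gamma|$,
$$\Gamma\equiv N_1-N_2,\qquad N_1=ch+M,\quad N_2=l\zeta,\quad c=l(1+\theta)-\kappa .$$
As $v\leq 1/(40r)$, for $j\geq 5r$ we have
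\begin{equation}\label{c}
c\geq\lambda-vj\geq\frac{3j}{4r}.
\end{equation}
In particular $N_1$ and $N_2$ are nef.

\vskip .2cm \noindent
(B) {\it A bound for $M$.} Put $\omega=\zeta+vh$. Let $G_0$ be the part of the divisor $G$ supported on $|\Gamma|$, so that $\Gamma\leq\lambda G_0$. We claim that
\begin{equation}\label{claim}
G_0\cdot M\cdot\gamma\leq l\,G_0\cdot\omega\cdot\gamma
\end{equation}
for every product $\gamma$ of $n-2$ nef classes on $|G|$.

The effective divisors $\Gamma$ and $G-G_0$ have no common component. Since the intersection of two divisors is commutative with supports [Fu84, 2.4], we get
$$G_0\cdot\Gamma\cdot\gamma=\Gamma\cdot G_0\cdot\gamma\leq\Gamma\cdot G\cdot\gamma .$$
Together with (\ref{rel}) this gives
$$G_0\cdot M\cdot\gamma\leq G_0\cdot(\kappa h-jG)\cdot\gamma+(\lambda G_0-\Gamma)\cdot(-G)\cdot\gamma .$$
Now $\kappa h-jG\equiv j\zeta+(\kappa-(1+\theta)j)h$ and $\kappa\leq(1+v)j$. So the first term is at most $j\,G_0\cdot\omega\cdot\gamma$. In the second term $0\leq\lambda G_0-\Gamma\leq\lambda G_0$, and $\omega+G$ is nef on $|G|$. So that term is at most $\lambda\,G_0\cdot\omega\cdot\gamma$. This proves (\ref{claim}).

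\vskip .2cm \noindent
(C) {\it The Morse number.} By (\ref{E}) we have $\omega^{r-1}h^m=d$ and $\omega^rh^{m-1}=\beta d$ on $E$. The positive numbers $\omega^{r-1+i}h^{m-i}$ form a log-concave sequence by the Khovanskii--Teissier inequalities [La04, 1.6]. Therefore
$$\omega^{r-1+i}h^{m-i}\leq\beta^id\qquad(0\leq i\leq m).$$
We use $\Gamma\leq\lambda G_0$, replace each factor $M$ by $l\omega$ by means of (\ref{claim}), and then use $G_0\leq G$ and the projection formula. The result is
\begin{align*}
\Gamma\cdot N_1^{m-1}N_2\,M^{r-1}
&\leq\lambda\,l^r\,\big((ch+l\omega)^{m-1}\omega^r\big)_E\\
&\leq\lambda\,l^r\beta\,(c+l\beta)^{m-1}d .
\end{align*}

In the other direction, the general fibre of $E'\to X$ is birational to $\bP_{r-1}$. On it $M$ is the free part of a system of forms of degree $j$ and of dimension $R_{k,j}$. So (\ref{fibre}) gives
$$\Gamma\cdot N_1^mM^{r-1}\geq\lambda\,c^m\,E'\cdot h^mM^{r-1}\geq\tfrac12\,\lambda\,c^mj^{r-1}d .$$

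Put $y=l\beta/c$. From $l\leq 3j/2$ and (\ref{c}) we get $y\leq 2r\beta\leq 1/(10m)$. Also $l/j\leq 1+1/r$. Hence
$$\frac{m\,\Gamma\cdot N_1^{m-1}N_2M^{r-1}}{\Gamma\cdot N_1^mM^{r-1}}
\leq 2m\Big(\frac lj\Big)^{r-1}y(1+y)^{m-1}\leq\frac{\exp(1.1)}5<1 .$$
Thus $\Gamma\cdot(N_1^m-mN_1^{m-1}N_2)\cdot M^{r-1}>0$.

Since $M$ is nef on $Y$, this strict inequality persists when the factor $M^{r-1}$ is replaced by the $(r-1)$-st power of a nearby ample $\bQ$-class, while $N_1$ and $N_2$ are kept fixed. Let $B$ be an integral multiple of that class. Then (\ref{big}) applies to $\Gamma|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\sL$ by (\ref{ext}) and put
$$u=\frac{4(m+1)\theta}{r},\qquad v=\frac{5(m+1)\theta}{r}.$$
Then $ru\leq 1/100$. So $(1-u)^{r-1}>3/4$ and $1/(1-u)\leq 1+v$. Moreover
$$\beta=(r+5m+4)\theta\leq 5n\theta=\frac1{20\,mr}$$
and
$$I(u,\tfrac23)\geq\frac{(1-u)^{r-1}u^{m+1}}{3(m+1)}-\frac{\theta}{r}u^m
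=\frac{\theta u^m}{r}\Big(\frac43(1-u)^{r-1}-1\Big)>0 .$$
By (\ref{sections}) there are pairs $(k,j)$ with $j$ arbitrarily large, $k/a\leq(1+v)j$ and $R_{k,j}>\frac23\rho_j$. These data depend only on $\hat Z$, so we may apply (\ref{key}) to the manifold $Z'$ of (\ref{G3}). We obtain $Y,\Gamma,B$ and a generically finite surjective morphism $\tau:Y\to Z$ with $\tau(|\Gamma|)=X$.

\vskip .2cm \noindent
(1) Let $U\subset Z\setminus X$ be a dense open set over which $\tau$ is finite. Let $z_1,\dots,z_s\in U$, with preimages $y_1,\dots,y_s$. For large $q$, the intersection $S$ of $r-1$ general members of $|qB|$ through the $y_i$ is smooth, connected and transversal to the components of $\Gamma$. So $D=\Gamma|_S$ is big. We have $\tau_*D=\nu X$, and $\nu>0$ because $B$ is ample and $\Gamma$ dominates $X$.

For large $t$ some $D'\in|tD|$ passes through all the $y_i$. The direct image of the pencil spanned by $tD$ and $D'$ is a family of effective cycles over $\bP_1$. It joins $t\nu X$ to $\tau_*D'$, which contains the $z_i$.

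Only countably many irreducible components of the cycle space of $Z$ contain a multiple of $X$. For each of them, the $s$-tuples lying on a member form a closed subset of $Z^s$. These subsets cover $U^s$, so one of them is all of $Z^s$.

\vskip .2cm \noindent
(2) Fix one such $S$. By Kodaira's lemma $D-\epsilon B|_S$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor for some $\epsilon>0$. So $[X]-\epsilon'\tau_*(B^r)$ is effective for some $\epsilon'>0$. Let $H_Z$ be ample on $Z$. Since $B-\delta\tau^*H_Z$ is ample for small rational $\delta>0$, the class $B^r-\delta^r\tau^*H_Z^r$ is effective. Therefore $[X]-\epsilon''H_Z^r$ is effective for some $\epsilon''>0$. By [Vo10, 2.2] this means that $[X]$ is big.
\end{proof}

\section{Fourfolds and threefolds}

In codimension two one section is enough, and the constants improve considerably.

\begin{theorem}
Let $X$ be a surface in a fourfold $Z$ with $\frac13$-pinched normal bundle. Suppose that a positive multiple of $c_1(N)$ is numerically the restriction of a line bundle on $Z$. Then a multiple of $X$ moves in a family over $\bP_1$ which sweeps out a threefold.
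\end{theorem}

\begin{proof}
We take for $\sL$ a line bundle from $Z$, and by (\ref{G3}) we may assume that $X$ is G3. For $m=r=2$ and $\theta=\frac13$ one computes
$$I(\tfrac25,0)=\frac{28}{1875}-\frac13\cdot\frac{82}{1875}=\frac{2}{5625}>0 .$$
Apply (\ref{sections}) with $u$ slightly smaller than $\frac25$. We find a formal section of $\sL^k$ of exact order $j$ along $X$, where $\kappa=k/a<\frac53j$. By the G3 property it is a rational section, and it is regular near $X$.

Let $T\subset\tilde Z$ be the strict transform of its divisor of zeros. In the notation of (\ref{E}), $T|_E\equiv j\zeta+(\kappa-\frac43j)h$. Hence
$$T\cdot E\cdot h^2=jd,\qquad T\cdot E\cdot h\zeta=(\kappa-j)d .$$
We have $E|_E\equiv N_1-N_2$ with $N_1=\frac43h$ and $N_2=\zeta$, and
$$T\cdot E\cdot(N_1^2-2N_1N_2)=\tfrac43d\big(\tfrac43j-2(\kappa-j)\big)>0 .$$
The same number is then positive for some component of $T$. Let $S$ be a desingularization of this component on which the pull-back $D$ of $E$ has smooth components. By (\ref{big}), $D$ is big. Since $D\cdot h^2>0$, its image in $Z$ is a positive multiple of $X$. Now push forward a pencil joining a multiple of $D$ to a divisor through a general point of $S$.
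\end{proof}

For curves the method of section 3 breaks down, because $H^1(V_{k,j})$ no longer vanishes for large $j$. A global count of sections can take its place. The intersection number $E^2\cdot(H-tE)$ used below also appears in the theory of Seshadri positive curves [Pa95], [BB11], where $H-tE$ is required to be nef. We only need it to be effective.

\begin{theorem}\label{curves}
Let $C$ be a smooth curve with ample normal bundle $N$ in a projective threefold $Z$, and let $H$ be ample on $Z$. If
$$(\deg N)^2H^3>2(H\cdot C)^3,$$
then a multiple of $C$ moves in a family over $\bP_1$ which sweeps out a surface.
\end{theorem}

For comparison, a complete intersection of two members of $|kH|$ satisfies $(\deg N)^2H^3=4(H\cdot C)^3$.

\begin{proof}
Put $d=H\cdot C$ and $\nu=\deg N$, and let $\mu$ be the maximal slope of a subbundle of $N$. Since $N$ is ample, $\mu<\nu$. The polynomial $H^3-3t^2d+t^3\nu$ takes the positive value $H^3-2d^3/\nu^2$ at $t=d/\nu$. Choose a rational $t$ with $d/\nu<t<d/\mu$ at which it is still positive.

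For $j<kt$ all slopes of $S^jN^*\otimes H^k$ are at least $k(d-t\mu)$. So for large $k$ these bundles have no $H^1$, and Riemann--Roch gives
$$h^0(\sI^{kt}\otimes H^k)\geq h^0(H^k)-\sum_{j<kt}\chi(S^jN^*\otimes H^k)
=\frac{k^3}6(H^3-3t^2d+t^3\nu)+O(k^2).$$
Thus a multiple of $H-tE$ is effective on $\tilde Z$. We have
$$E^2\cdot(H-tE)=t\nu-d>0,\qquad E^3=-\nu<0 .$$
So there is an irreducible surface $T\neq E$ with $E^2\cdot T>0$.

On a desingularization of $T$ the pull-back of $E$ is effective with positive square. It is therefore big, and it is not contracted by the map to $Z$. We conclude as in the previous proof.
\end{proof}

On a submanifold of higher dimension the global hypothesis of (\ref{curves}) follows from the Hodge--Riemann relations.

\begin{corollary}
Let $r=2$ and suppose that $X$ and $Z$ have Picard number one. Assume that $m\geq 3$, or that $m=2$ and $c_1(N)^2>2c_2(N)$. Let $H$ be very ample on $Z$, and let $C\subset X$ be cut out by $m-1$ general members of $|H|$. Then a multiple of $C$ deforms to a cycle which is not contained in $X$.
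\end{corollary}

\begin{proof}
Put $d=H^m\cdot X$ and write $c_1(N)\equiv cH$. If $m\geq 3$, ampleness of $N$ gives $(c_1^3-2c_1c_2)(N)\cdot H^{m-3}>0$. So in both cases
$$c^2d>2\,c_2(N)\cdot H^{m-2}.$$
Since $Z$ has Picard number one, it has no nonzero primitive rational $(1,1)$-class. Hence $[X]=(d/H^n)H^2+\gamma$ with $\gamma$ primitive of type $(2,2)$. The Hodge--Riemann relations give
$$c_2(N)\cdot H^{m-2}=[X]^2H^{n-4}=\frac{d^2}{H^n}+\gamma^2H^{n-4}\geq\frac{d^2}{H^n}.$$
Thus $(cd)^2H^n>2d^3$.

The chosen hyperplanes cut out a smooth threefold $Z_0$ of degree $H^n$ with $Z_0\cap X=C$. In it $C$ has degree $d$ and ample normal bundle $N|_C$ of degree $cd$. By (\ref{curves}) a multiple of $C$ moves in $Z_0$, and therefore leaves $X$.
\end{proof}

\end{document}
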